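\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\csn}{\operatorname{csn}}
\newcommand{\asn}{\operatorname{asn}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Mbar}{\overline{M}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Finite descent for affine stratifications of quasi-affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
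We extend Chevalley's theorem on finite images of affine schemes to affine stratifications. For a quasi-affine scheme, the least length of a filtration by successive Cartier divisors with affine layers is unchanged by finite surjective morphisms. We also show that such filtrations can be defined by functions, and that they can be glued across a Cartier divisor. It follows that an ideal which becomes a set-theoretic complete intersection in a finite extension satisfies Hellus's criterion up to its last step. It also follows that the bounds conjectured by Roth and Vakil for open subsets of $\Mbar_{g,n}$ hold for the punctured cones over these subsets when $g\le 5$, and in every genus if Looijenga's conjecture holds.
\end{abstract}

\maketitle

\section{Introduction}

Chevalley's theorem states that a noetherian scheme is affine if it is the image of an affine scheme under a finite surjective morphism. In this paper, we prove the corresponding statement for affine stratifications of arbitrary length, when the scheme is quasi-affine and the strata are cut out by Cartier divisors.

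Call a closed subset of a scheme $X$ \emph{Cartier} if it is the zero set of a section of a line bundle on $X_{\mathrm{red}}$. The section is allowed to vanish on components. A \emph{Cartier filtration of length $r$} is a chain of closed subsets
$$X=X_0\supseteq X_1\supseteq\cdots\supseteq X_r\supseteq X_{r+1}=\emptyset$$
with each $X_{i+1}$ Cartier in $X_i$. Its \emph{layers} are the sets $X_i\setminus X_{i+1}$. Let $\csn X$ be the least length of a Cartier filtration with affine layers. This is the Cartier version of the affine stratification number $\asn X$ of Roth and Vakil \cite{RV}, and
$$\cd X\le \asn X\le \csn X,$$
where $\cd$ denotes quasi-coherent cohomological dimension \cite[Section 4]{RV}. A cover by $r+1$ affine open sets with Cartier complements gives $\csn X\le r$. This applies to every affine open cover of a $\mathbb{Q}$-factorial variety, and to the complement of $r+1$ equations in an affine scheme.

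One would like to bound these numbers by working on a finite cover. This is possible for cohomological dimension \cite[Section 1]{Har}, and impossible for the number of defining equations (Example \ref{ex-ara}). Roth and Vakil consider the problem for stratifications and treat length zero \cite[\S 2.9]{RV}. We know of no earlier descent theorem in positive length. In Section 3, we prove:

\begin{thmA}
Let $X$ be an open subscheme of the spectrum of an excellent ring, for instance a quasi-affine scheme of finite type over a field. If $Y\to X$ is finite and surjective, then $\csn X=\csn Y$.
\end{thmA}

No flatness, normality or condition on the characteristic is needed. In particular, $\csn X$ is the maximum of its values on the irreducible components of $X$.

The proof rests on a method for turning stratifications into equations. The method is developed in Section 2, where it gives the following result.

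\begin{thmB}
Let $A$ be an excellent ring, $I\subseteq A$ an ideal, and $X=\Spec A\setminus V(I)$.
\begin{enumerate}
\item $\csn X\le r$ if and only if there exist $f_1,\dots,f_r\in I$ such that $V(f_1,\dots,f_r)\cap X$ is affine.
\item Let $D\subseteq X$ be Cartier and $r\ge1$. If $\csn D\le r-1$ and $\csn(X\setminus D)\le r$, then $\csn X\le r$.
\end{enumerate}
\end{thmB}

Suppose, for example, that $A\subseteq B$ is a finite extension and that $IB$ is generated up to radical by $r+1$ elements. The two theorems then give $f_1,\dots,f_r\in I$ such that $V(f_1,\dots,f_r)\setminus V(I)$ is affine. Corollary \ref{cor-coregular} restates this in terms of the coregular sequences which Hartshorne and Polini \cite{HP}, following Hellus \cite{Hel}, use to characterize set-theoretic complete intersections.

Our second application is to the moduli spaces of complex curves. Looijenga conjectured that $M_h$ is a union of $h-1$ affine open sets, and Fontanari and Pascolutti proved this for $2\le h\le5$ \cite[Theorem 1]{FP}. Motivated by the vanishing theorem of \cite{GV}, Roth and Vakil conjectured that the locus in $\Mbar_{g,n}$ of curves with at most $k$ components of geometric genus $0$ has affine stratification number at most $g-1+k$ \cite[Section 5]{RV}. Fix an ample line bundle on $\Mbar_{g,n}$. For a scheme $W$ over $\Mbar_{g,n}$, let $\widehat W\to W$ be the associated $\mathbb{G}_m$-bundle, which we call the \emph{punctured cone} over $W$.

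\begin{thmC}
Let $W\subseteq\Mbar_{g,n}$ be a nonempty open union of strata whose curves have at most $k$ components of geometric genus $0$. Suppose that for each $2\le h\le g$, some finite surjective cover of $M_h$ has $\csn\le h-2$. Then
$$\csn\widehat W\le g-1+k.$$
The hypothesis follows from Looijenga's conjecture, and it holds if $g\le5$.
\end{thmC}

The bound is $2g-3+n$ for curves of compact type, and $g-2+n$ for pointed curves with rational tails. Theorem C falls short of the conjecture of Roth and Vakil even when $g\le5$: our equations are not homogeneous, so they do not stratify $W$ itself. For the same reason, we do not prove Theorem A for quasi-projective schemes. Nor do we treat strata whose boundaries are not Cartier.

\subsection*{Sketch of proof}
If $X$ is normal, the first equation of a stratification of $Y$ descends by taking its norm. The zero set of the norm is usually not normal, so this step cannot be repeated. The real problem is therefore to descend along a normalization $A\subseteq\widetilde A$. Choose a nonzerodivisor $c$ with $c\widetilde A\subseteq A$. By noetherian induction, we have suitable equations on the hypersurface $c=0$. Any lift of such an equation from $A/c\widetilde A$ to $\widetilde A$ lies in $A$. Thus it is enough to prove a lifting statement.

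Here is its simplest case. Suppose that $I=(x,y)$, that $u$ is a multiple of $x$, and that $V(c,u)\cap X$ is affine. Put
$$f=u^N+cy^K,\qquad K\gg N\gg0.$$
On $V(f)\cap X$, the functions $c/x^N$ and $-(u/x)^N/y^K$ glue to a regular function. Hence $c$ and $u^N$ both lie deep in the ideal generated by $I$ in the ring of global functions. In this sense $V(f)\cap X$ is close to $V(c,u)\cap X$, and Lemma \ref{lem-perturb} shows that it is therefore affine.

In general, we know only that $V(x)\cap X$ is affine, and there is no second equation $y$. We replace $y^K$ by a lacunary sum
$$F=b_1^{N_1}+xb_2^{N_2}+\cdots+x^{n-1}b_n^{N_n},\qquad N_1\gg N_2\gg\cdots\gg N_n,$$
where the $b_i$ generate $I$ up to radical. Although $x$ and $F$ have common zeros on $X$, Lemma \ref{lem-lacunary} produces a function which separates these zeros from $V(I)$. Its degree, in a suitable sense, does not depend on how deep $F$ lies in $I$. This uniformity allows us to choose $N$ before $F$, and to lift several equations at once.

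\subsection*{Notation}
Throughout, $A$ is an excellent ring, $I\subseteq A$ is an ideal and $X=\Spec A\setminus V(I)$. For an ideal or a list of elements $\fa$, we write $Z(\fa)=V(\fa)\cap X$. Locally closed subsets carry the reduced structure unless we say otherwise, and the empty scheme is affine. We use the following standard facts freely.

\begin{itemize}
\item Chevalley's theorem \cite[II, 6.7.1]{EGA}. In particular, a noetherian scheme is affine if its reduced irreducible components are.
\item A scheme $V$ is affine if there are functions $h_i$ generating the unit ideal of $\Gamma(V,\oh_V)$ such that each $V_{h_i}$ is affine.
\item Global sections of a quasi-coherent sheaf on a noetherian scheme commute with localization at a function. Hence, for the closed subscheme $Z\subseteq X$ defined by $\fa$, every element of the kernel or cokernel of $A/\fa\to\Gamma(Z,\oh_Z)$ is killed by a power of $I$.
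\item If $Y\to X$ is affine, then $\csn Y\le\csn X$. If $f\in\sqrt I$, then $X_f$ is affine, so $\csn X\le\csn Z(f)+1$.
\end{itemize}

\section{Proof of Theorem B}

\subsection*{Perturbing an affine intersection}
We first show that a scheme which is $I$-adically close to an affine closed subset of $X$ is affine. As in Goodman's work \cite{Goo}, affineness is detected by an ample divisor on a blow-up of the boundary.

\begin{lem}\label{lem-perturb}
Let $a_1,\dots,a_s\in A$ be such that $Z(a_1,\dots,a_s)$ is affine. There is an integer $\mu\ge1$ with the following property. Let $V$ be an integral scheme with an affine morphism of finite type to $X$. Suppose that for each $\alpha$ there is $q\ge1$ with
$$a_\alpha^q\in I^{\mu q}\,\Gamma(V,\oh_V).$$
Then $V$ is affine.
\end{lem}

\begin{proof}
Write $I=(b_1,\dots,b_n)$ and $\fa=(a_1,\dots,a_s)$. On the affine subscheme of $X$ defined by $\fa$, there are functions $e_j$ with $\sum b_je_j=1$. For some $l_0\ge1$, each $b_i^{l_0}e_j$ lifts to $A$. Multiplying the lifts by a further power of $b_i$, we obtain an integer $l$ and elements $\varphi_{ij}\in A$ such that, for all $h,i,j$,
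\begin{equation}\label{eq-witness}
b_i^l\varphi_{hj}\equiv b_h^l\varphi_{ij},\qquad \sum_j b_j\varphi_{ij}\equiv b_i^l \pmod{\fa}.
\end{equation}
Set $\fb=(b_1^l,\dots,b_n^l)$ and $\fc=\fb+(\varphi_{ij})$. Choose $\mu$ with $I^\mu\subseteq\fb^3$.

Given $V$, choose a finitely generated $A$-subalgebra $R\subseteq\Gamma(V,\oh_V)$ such that $R_{b_i}=\Gamma(V_{b_i},\oh_V)$ for all $i$ and the assumed relations hold in $R$. Then $V=\Spec R\setminus V(IR)$. Let $S\to\Spec R$ be the normalized blow-up of $\fb\fc R$, and write
$$\fb\oh_S=\oh_S(-E),\qquad \fc\oh_S=\oh_S(-E'),\qquad G=E-E'\ge0.$$
The open set $S\setminus E$ is the normalization of $V$, so it suffices to prove that it is affine. Since $S$ is normal, the hypothesis gives $\fa\oh_S\subseteq\oh_S(-3E)$.

Let $S_i$ be the open set on which $b_i^l$ generates $\oh_S(-E)$. On $S_i$, the rational functions $\psi_{ij}=\varphi_{ij}/b_i^l$ are sections of $\oh_S(G)$, and \eqref{eq-witness} gives
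$$\frac{\varphi_{hj}}{b_i^l}\equiv\frac{b_h^l}{b_i^l}\,\psi_{ij},\qquad \sum_jb_j\psi_{ij}\equiv1\pmod{\oh_S(-E)}.$$
The first congruence shows that $1,\psi_{i1},\dots,\psi_{in}$ generate $\oh_S(G)$ on $S_i$. It also shows that $\psi_{ij}-\psi_{hj}\in\oh_S(-E)\subseteq\oh_S(G-E)$ on $S_i\cap S_h$. These sections therefore glue on $E$, and $\oh_S(G)|_E$ is globally generated. The second congruence shows that the $\psi_{ij}$ cannot all be regular at a point of $E\cap S_i$. Hence $G$ and $E$ have the same support.

For large $m$, the divisor $H=mG-E-E'$ is effective with the same support as $E$. Since $-E-E'$ is relatively ample and $\oh_S(G)|_E$ is globally generated, $H$ is ample on the fibers over $V(IR)$. The other fibers are finite. So $H$ is ample over $\Spec R$ by \cite[III, 4.7.1]{EGA}, and its complement $S\setminus E$ is affine.
\end{proof}

\subsection*{Lacunary sums}
In the next lemma, it is essential that $n$ and $\delta$ do not depend on the exponents $K_i$ and $K$.

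\begin{lem}\label{lem-lacunary}
Let $\sigma$ be a section of a line bundle $M$ on $X\neq\emptyset$, and let $t_1,\dots,t_p\in A$, where $p\ge0$. Suppose that the closed subscheme $Z\subseteq X$ defined by $\sigma,t_1,\dots,t_p$ is affine. Then there are integers $n,\delta\ge1$ such that, for all positive integers $K_1,\dots,K_p,K$, there exists $F\in I^K$ with the following property.

Let $V\subseteq X$ be an integral closed subscheme with $\sigma|_V\ne0$. Let $\cD\subseteq\oh_V$ be the invertible ideal defined by $\sigma$, and consider the fractional ideal
$$\cW=\oh_V+(t_1^{K_1},\dots,t_p^{K_p},F)\,\cD^{-n}.$$
Then there exists $\varepsilon\in\Gamma(V,\cD\cW^\delta)$ with $1-\varepsilon\in I^K\,\Gamma(V,\cW^\delta)$.
\end{lem}

\begin{proof}
\emph{Step 1: the constants.} Cover $X$ by open sets $X_{b_1},\dots,X_{b_n}$, with $b_i\in I$, on which $M$ is trivial. Clear denominators in a pair of dual generators on $X_{b_i}$, and replace $b_i$ by a power. This gives $\alpha_i\in\Gamma(X,M^{-1})$, $\gamma_i\in\Gamma(X,M)$ and $s_i\in A$ such that
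$$\alpha_i\gamma_i=b_i,\qquad \sigma\alpha_i=s_i\qquad\text{on }X.$$
Choose $\bar e_j\in\Gamma(Z,\oh_Z)$ with $\sum b_j\bar e_j=1$, and $l\ge1$ such that every $b_i^l\bar e_j$ comes from $A$. Put
$$\Lambda=3ln^n+1,\qquad \delta=(n\Lambda)^{n-1}.$$

\emph{Step 2: the element $F$.} Let $Z'\subseteq X$ be the closed subscheme defined by $\sigma^n,t_1^{K_1},\dots,t_p^{K_p}$, and let $T$ be its ring of functions. It is a nilpotent thickening of $Z$, so it is affine and the $\bar e_j$ lift to $e_j\in T$.

Let $B\subseteq T$ be the $A$-algebra generated by the elements $b_i^le_j$ and $\nu=\sum b_je_j-1$. Each generator differs from an element of $A$ by a nilpotent, so $B$ is finite over $A$. Multiplying the $e_j$ by $(1+\nu)^{-1}\in B$, we may assume that $\sum b_je_j=1$, while still $b_i^le_j\in B$. Choose $C$ such that $b_i^CB$ lies in the image of $A$ for all $i$. If $P_m\subseteq T$ is the $B$-module spanned by the monomials of degree at most $m$ in the $e_j$, then
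\begin{equation}\label{eq-poles}
b_i^{lm+C}P_m\subseteq\operatorname{im}(A\to T).
\end{equation}
For $1\le j\le n$, set
$$N_j=\Lambda^{n-j}\max(K,C,n),\qquad m_j=3n^{n-j+1}N_j,$$
and define
$$F=\sum_{j=1}^n b_j^{N_j}s_j^{j-1}\in I^K.$$
For $j\ge2$, we have
\begin{equation}\label{eq-exponents}
lm_j+C\le N_{j-1},\qquad n\Lambda m_j=m_{j-1}.
\end{equation}

\emph{Step 3: lifting functions to $V$.} Let $V$ be as in the statement. For $d\ge1$, a rational function $h$ on $V$ and $\tau\in T$, write $h\sim_d\tau$ if, locally on $V$,
$$h-\tilde\tau|_V\in\cD\cW^d$$
for a local lift $\tilde\tau\in\oh_X$ of $\tau$. The ideal of $Z'$ maps into $\cD^n\cW$, so this does not depend on the lift. The relation implies $h\in\Gamma(V,\cW^d)$. It is $A$-linear, and it persists when $d$ increases. If $h\sim_d\tau$ and $h'\sim_{d'}\tau'$, then $hh'\sim_{d+d'}\tau\tau'$.

We claim that for $1\le j\le n$ and $\tau\in P_{m_j}$, there exists
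\begin{equation}\label{eq-lift}
h\in I^K\,\Gamma(V,\cW)\quad\text{with}\quad h\sim_1b_j^{3N_j}\tau.
\end{equation}
By \eqref{eq-poles} and \eqref{eq-exponents}, for each $i<j$ the element $b_i^{N_i}\tau$ is the image of some $\varphi_i\in A$. Let $\varphi=\sum_{i<j}\varphi_is_i^{i-1}$, which is zero if $j=1$. On $V$, we have $F\in\cD^n\cW\subseteq\cD^j\cW$, and $s_i^{i-1}\in\cD^j$ for $i>j$. Therefore
$$\varphi\equiv\tilde\tau\sum_{i<j}b_i^{N_i}s_i^{i-1}\equiv-\tilde\tau\,b_j^{N_j}s_j^{j-1}\pmod{\cD^j\cW}.$$
The rational function $\gamma_j/\sigma$ is a section of $\cD^{-1}$, and $s_j\gamma_j/\sigma=b_j$. It follows that
$$h_0:=-\varphi\,(\gamma_j/\sigma)^{j-1}\sim_1 b_j^{N_j+j-1}\tau.$$
Since $2N_j-j+1\ge K$, the function $h=b_j^{2N_j-j+1}h_0$ satisfies \eqref{eq-lift}.

\emph{Step 4: eliminating $b_n,\dots,b_1$.} Let $d_j=(n\Lambda)^{n-j}$. By descending induction on $j$, we construct $\varepsilon_j$ and $\tau_j$ with
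$$\varepsilon_j\sim_{d_j}\tau_j,\qquad 1-\varepsilon_j\in I^K\,\Gamma(V,\cW^{d_j}),\qquad \tau_j\in\sum_{i\le j}b_i^{3N_j}P_{m_j}.$$
For $j=n$, take $\varepsilon_n=1$ and $\tau_n=1=(\sum b_ie_i)^{3nN_n}$.

Given $\varepsilon_j$ and $\tau_j$, use \eqref{eq-lift} to subtract the term with $i=j$. This gives
$$\varepsilon'\sim_{d_j}\tau',\qquad 1-\varepsilon'\in I^K\,\Gamma(V,\cW^{d_j}),\qquad\tau'\in\sum_{i<j}b_i^{3N_j}P_{m_j}.$$
If $j\ge2$, put $\varepsilon_{j-1}=(\varepsilon')^{n\Lambda}$ and $\tau_{j-1}=(\tau')^{n\Lambda}$. Every term in the expansion of $\tau_{j-1}$ contains some $b_i^{3N_j}$ at least $\Lambda$ times, so $\tau_{j-1}$ has the required form by \eqref{eq-exponents}. The condition on $1-\varepsilon_{j-1}$ follows by factoring out $1-\varepsilon'$. If $j=1$, then $\tau'=0$ and $d_1=\delta$, so we may take $\varepsilon=\varepsilon'$.
\end{proof}

\subsection*{Gluing across a divisor}

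\begin{prop}\label{prop-glue}
Let $D\subseteq X$ be Cartier and $r\ge1$. Write $U=X\setminus D=\Spec A\setminus V(J)$ with $J\subseteq I$. Suppose that:
\begin{enumerate}
\item There exist $t_1,\dots,t_{r-1}\in I$ such that $D\cap Z(t_1,\dots,t_{r-1})$ is affine.
\item There exist $u_1,\dots,u_r\in J$ such that $U\cap Z(u_1,\dots,u_r)$ is affine.
\end{enumerate}
Then there exist $f_1,\dots,f_r\in I$ such that $Z(f_1,\dots,f_r)$ is affine.
\end{prop}

\begin{proof}
We may assume that $A$ is reduced, that $X\ne\emptyset$, and that $D$ is the zero set of a section $\sigma$. Let $n$ be given by Lemma \ref{lem-lacunary} for $\sigma,t_1,\dots,t_{r-1}$. The $u_j$ vanish on $D$. After replacing them by powers, we may assume that they lie in the ideal sheaf defined by $\sigma^n$. Let $\mu$ be given by Lemma \ref{lem-perturb} for the ideal $J$ and the elements $u_1,\dots,u_r$.

For $b\in I$, the scheme $U_b=X_b\setminus D$ is affine, so $J$ generates the unit ideal of $\Gamma(U,\oh_U)_b$. Hence we can choose $K$ with
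$$I^K\,\Gamma(U,\oh_U)\subseteq J^\mu\,\Gamma(U,\oh_U).$$
Let $F\in I^K$ be given by Lemma \ref{lem-lacunary} with all $K_j=K$, and set
$$f_j=u_j+t_j^K\quad(j<r),\qquad f_r=u_r+F.$$
We show that each irreducible component $V$ of $Z(f_1,\dots,f_r)$ is affine. If $V\subseteq D$, then the $t_j$ vanish on $V$, and (1) applies.

Otherwise, the equations $f_j=0$ show that $\cW=\oh_V$ in Lemma \ref{lem-lacunary}. We obtain a regular function $\varepsilon$ on $V$ which vanishes on $V\cap D$ and satisfies $1-\varepsilon\in I\,\Gamma(V,\oh_V)$. The open set $V_\varepsilon$ is contained in $U$ and is affine over $U$. On it, we have
$$u_j\in I^K\,\Gamma(V_\varepsilon,\oh_V)\subseteq J^\mu\,\Gamma(V_\varepsilon,\oh_V)$$
for all $j$. So $V_\varepsilon$ is affine by Lemma \ref{lem-perturb}. The sets $V_b$ with $b\in I$ are also affine, and $\varepsilon$ and $I$ together generate the unit ideal of $\Gamma(V,\oh_V)$. Hence $V$ is affine.
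\end{proof}

\begin{proof}[Proof of Theorem B]
If $f_1,\dots,f_r$ are as in (1), the sets $Z(f_1,\dots,f_i)$ form a Cartier filtration with affine layers. We prove the converse by induction on $r$, the case $r=0$ being trivial. Let $D=X_1$ be the first term of a Cartier filtration of length $r$ with affine layers. The inductive hypothesis, applied to the quotient of $A$ defining the closure of $D$, gives condition (1) of Proposition \ref{prop-glue}. Since $X\setminus D$ is affine, condition (2) holds with all $u_j=0$. This proves part (1).

In the situation of part (2), apply part (1) to $D$ and to $X\setminus D$, and then apply Proposition \ref{prop-glue}.
\end{proof}

\begin{cor}\label{cor-filtrations}
Suppose that $X$ has Cartier filtrations of lengths $r_1,\dots,r_p$, and that every intersection of $p$ layers, one from each filtration, is affine. Then $\csn X\le r_1+\cdots+r_p$.
\end{cor}

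\begin{proof}
By induction on $p$, each layer of the first filtration $X_\bullet$ has $\csn\le r':=r_2+\cdots+r_p$. Theorem B(2) then gives $\csn X_i\le r'+r_1-i$, by descending induction on $i$.
\end{proof}

\section{Proof of Theorem A}

\subsection*{Lifting equations}
The following proposition lifts equations from a hypersurface $c=0$, provided that they are in triangular position with respect to given equations on $X$.

\begin{prop}\label{prop-lift}
Let $r\ge1$, $c\in A$, $x_1,\dots,x_r\in I$ and $u_1,\dots,u_r\in A$. Suppose that:
\begin{enumerate}
\item $Z(x_1,\dots,x_r)$ and $Z(c,u_1,\dots,u_r)$ are affine.
\item $u_j\in(x_1,\dots,x_j)$ for each $j$.
\end{enumerate}
Then there exist $N\ge1$ and $f_1,\dots,f_r\in I$ such that $Z(f_1,\dots,f_r)$ is affine and $f_1\equiv u_1^N\pmod c$.
\end{prop}

\begin{proof}
We may assume $X\ne\emptyset$. Let $\mu$ be given by Lemma \ref{lem-perturb} for $c^r,u_1,\dots,u_r$. Let $n,\delta$ be given by Lemma \ref{lem-lacunary} for $\sigma=x_1$ and $t_j=x_{j+1}$, where $1\le j<r$. Put $N=N_1=n\delta\mu$. For $j=1,\dots,r-1$ in turn, set
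$$K_j=\mu N_j,\qquad y_j=x_{j+1}^{K_j},$$
and use (2) to choose $N_{j+1}\ge1$ with $u_{j+1}^{N_{j+1}}\in(x_1^N,y_1,\dots,y_j)$. Finally, set $K=\mu N_r$, and let $y_r=F$ be the element given by Lemma \ref{lem-lacunary} for $K_1,\dots,K_{r-1},K$. For every $j\le r$, we now have
$$y_j\in I^{\mu N_j},\qquad u_j^{N_j}\in(x_1^N,y_1,\dots,y_{j-1}).$$
Define
$$f_j=u_j^{N_j}+cy_j.$$

Let $V$ be an irreducible component of $Z(f_1,\dots,f_r)$. On $V$, we have $cy_j\in(x_1^N,y_1,\dots,y_{j-1})$. Induction on $j$ gives $c^jy_j\in(x_1^N)$ on $V$, and so
\begin{equation}\label{eq-denominator}
c^r(y_1,\dots,y_r)\oh_V\subseteq x_1^N\oh_V.
\end{equation}
If $c$ vanishes on $V$, then $V\subseteq Z(c,u_1,\dots,u_r)$. If $x_1$ vanishes on $V$ and $c$ does not, then \eqref{eq-denominator} gives $V\subseteq Z(x_1,\dots,x_r)$. In both cases $V$ is affine.

In the remaining case, Lemma \ref{lem-lacunary} applies with
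$$\cW=\oh_V+x_1^{-n}(y_1,\dots,y_r)\oh_V.$$
It gives $\varepsilon\in x_1\Gamma(V,\cW^\delta)$ with $1-\varepsilon\in I^K\,\Gamma(V,\cW^\delta)$. Since $x_1\in I$ and $K\ge\mu$,
$$1=\varepsilon^\mu+(1-\varepsilon)(1+\varepsilon+\cdots+\varepsilon^{\mu-1})\in I^\mu\,\Gamma(V,\cW^{\delta\mu}).$$
By \eqref{eq-denominator} and the choice $N=n\delta\mu$, we have $c^r\cW^{\delta\mu}\subseteq\oh_V$. Therefore
$$c^r\in I^\mu\,\Gamma(V,\oh_V),\qquad u_j^{N_j}=-cy_j\in I^{\mu N_j}\,\Gamma(V,\oh_V).$$
By Lemma \ref{lem-perturb}, $V$ is affine.
\end{proof}

\subsection*{Inductive descent}
We prove three statements by a simultaneous induction on $r$. Each is asserted for all excellent rings $A$ and all ideals $I$, and the first two are stated for $r\ge1$.

\begin{enumerate}
\item[$(L_r)$] Let $x\in I$, $c\in A$ and $u\in xA$. If $\csn Z(x)\le r-1$ and $\csn Z(c,u)\le r-1$, then there exist $N\ge1$ and $f\in I$ with $f\equiv u^N\pmod c$ and $\csn Z(f)\le r-1$.
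\item[$(C_r)$] Let $\fa\subseteq A$ be an ideal. If $\csn X\le r$ and $\csn Z(\fa)\le r-1$, then there exists $f\in I\cap\fa$ with $\csn Z(f)\le r-1$.
\item[$(D_r)$] If $Y\to X$ is finite and surjective and $\csn Y\le r$, then $\csn X\le r$.
\end{enumerate}

Statement $(D_0)$ is Chevalley's theorem. Applied to a disjoint union, $(D_r)$ shows that a finite union of closed subsets of $X$ with $\csn\le r$ again has $\csn\le r$.

\begin{lem}\label{lem-L}
The statements $(C_s)$ for $1\le s<r$ imply $(L_r)$.
\end{lem}

\begin{proof}
Put $x_1=x$ and $u_1=u$. By Theorem B(1) for $A/(x)$, there exist $x_2,\dots,x_r\in I$ such that $Z(x_1,\dots,x_r)$ is affine. Then $\csn Z(x_1,\dots,x_j)\le r-j$ for all $j$.

We construct $u_j\in(x_1,\dots,x_j)$ with $\csn Z(c,u_1,\dots,u_j)\le r-j$. Let $2\le j\le r$, and suppose that $u_1,\dots,u_{j-1}$ are given. Apply $(C_{r-j+1})$ to the ring $A/(c,u_1,\dots,u_{j-1})$ and the image of the ideal $(x_1,\dots,x_j)$, and let $u_j\in(x_1,\dots,x_j)$ lift the resulting element.

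Proposition \ref{prop-lift} now gives $f_1,\dots,f_r$, and we take $f=f_1$.
\end{proof}

\begin{lem}\label{lem-C}
$(L_r)$ and $(D_{r-1})$ imply $(C_r)$.
\end{lem}

\begin{proof}
We use induction on the number of generators of $\fa$. If $\fa=0$, take $f=0$. Otherwise, let $c$ be one of the generators. The inductive hypothesis for $A/(c)$ gives $v\in\fa$ with $\csn Z(c,v)\le r-1$. By Theorem B(1), there is $x\in I$ with $\csn Z(x)\le r-1$. By $(D_{r-1})$, the set
$$Z(c,xv)=Z(c,x)\cup Z(c,v)$$
has $\csn\le r-1$. Apply $(L_r)$ with $u=xv$. The resulting $f\in I$ lies in $(v,c)\subseteq\fa$.
\end{proof}

\begin{lem}\label{lem-D}
$(L_r)$, $(C_r)$ and $(D_{r-1})$ imply $(D_r)$.
\end{lem}

\begin{proof}
We may assume that $A$ is reduced and that $X$ is nonempty and dense in $\Spec A$.

Suppose first that $A$ is a normal domain. Replace $Y$ by the normalization of a component which dominates $X$. Then $Y=\Spec B\setminus V(IB)$, where $B$ is the integral closure of $A$ in a finite extension of its fraction field. By Theorem B(1), there is $x\in IB$ whose zero set in $Y$ has $\csn\le r-1$. Let $f\in A$ be the norm of $x$. Since $A$ is normal, $V(f)$ is the image of $V(x)\subseteq\Spec B$. Thus $f\in\sqrt I$, and $\csn Z(f)\le r-1$ by $(D_{r-1})$. It follows that $\csn X\le r$.

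In general, let $\widetilde A$ be the normalization of $A$. Let $\widetilde X$ be the preimage of $X$, and write $\widetilde Z(\,\cdot\,)$ for zero sets in $\widetilde X$. The normal case, applied to $Y\times_X\widetilde X\to\widetilde X$ over each component, gives $\csn\widetilde X\le r$. Choose $x\in I\widetilde A$ with $\csn\widetilde Z(x)\le r-1$, and put $\fa=A\cap x\widetilde A$. Then $Z(\fa)$ is the image of $\widetilde Z(x)$, so $\csn Z(\fa)\le r-1$ by $(D_{r-1})$.

Choose a nonzerodivisor $c\in A$ with $c\widetilde A\subseteq A$. The hypothesis of $(D_r)$ passes to closed subsets of $X$, and $Z(c)\neq X$. By noetherian induction, we may therefore assume that $\csn Z(c)\le r$. Applying $(C_r)$ to $A/(c)$ and the image of $\fa$, we find $u\in\fa$ with $\csn Z(c,u)\le r-1$.

Now $u\in x\widetilde A$ and $\csn\widetilde Z(c,u)\le r-1$. So $(L_r)$ gives $f\in I\widetilde A$ such that
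$$\csn\widetilde Z(f)\le r-1,\qquad f\in u^N+c\widetilde A\subseteq A.$$
Since $\Spec\widetilde A\to\Spec A$ is surjective, $f\in\sqrt I$ and $Z(f)$ is the image of $\widetilde Z(f)$. By $(D_{r-1})$, we have $\csn Z(f)\le r-1$. Hence $\csn X\le r$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Lemmas \ref{lem-L}, \ref{lem-C} and \ref{lem-D} prove $(D_r)$ for all $r$, so $\csn X\le\csn Y$. The opposite inequality holds because $Y\to X$ is affine.
\end{proof}

\subsection*{Applications}
A sequence $f_1,\dots,f_r\in I$ is \emph{coregular} on a module $H$ if each $f_i$ acts surjectively on the submodule annihilated by $f_1,\dots,f_{i-1}$. Over a local ring, and for $H\neq0$ supported on $V(I)$, this is equivalent to the vanishing of the Koszul cohomology $H^i(f_1,\dots,f_r;H)$ for all $i\ge1$ \cite[Theorem 2.6]{HP}. Hellus's criterion states that a regular sequence of length $h$ in $I$ generates $I$ up to radical if and only if it is coregular on $H^h_I(A)$ and $H^i_I(A)=0$ for $i>h$ \cite[Theorem 3.1]{HP}.

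\begin{cor}\label{cor-coregular}
Let $A$ be an excellent Cohen--Macaulay local ring, and let $I$ be a proper ideal of height $h\ge1$. Suppose that $IB$ is generated up to radical by $h$ elements for some finite extension $A\subseteq B$. Then $I$ contains a coregular sequence of length $h-1$ on $H^h_I(A)$.
\end{cor}

\begin{proof}
Theorems A and B give $f_1,\dots,f_{h-1}\in I$ such that $Z(f_1,\dots,f_{h-1})$ is affine. In particular $\cd X\le h-1$. Since $A$ is Cohen--Macaulay, $H=H^h_I(A)$ is the only nonzero local cohomology module of $A$ along $I$. For the Koszul complexes, we obtain
$$R\Gamma_I\,K^\bullet(f;A)\simeq K^\bullet(f;H)[-h].$$
The cohomology modules of $K^\bullet(f;A)$ lie in degrees at most $h-1$ and are killed by the $f_j$. Since $Z(f)$ is affine, $H^i_I$ vanishes on them for $i\ge2$. So the left side has no cohomology above degree $h$, and $H^i(f;H)=0$ for $i\ge1$.
\end{proof}

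The length $h-1$ cannot be raised to $h$ in general; see Example \ref{ex-ara}.

For Theorem C, we cover the boundary by finite gluing morphisms, descend along them, and then combine the boundary with the interior. Alper and Smyth use an induction of this form to construct good moduli spaces \cite[Section 3]{AS}.

\begin{proof}[Proof of Theorem C]
The variety $M_h$ is $\mathbb{Q}$-factorial, and the complement of a nonempty affine open subset has pure codimension one. So a cover by $h-1$ affine open sets gives $\csn M_h\le h-2$. Together with \cite[Theorem 1]{FP}, this proves the last assertion.

All schemes below whose cones we take are quasi-finite and separated over $\Mbar_{g,n}$. Their punctured cones are therefore quasi-affine, and Theorems A and B apply to them.

For a stable graph $G$ of type $(g,n)$ with $e(G)$ edges, let
$$M_G=\prod_vM_{g_v,n_v}\subseteq\Mbar_G=\prod_v\Mbar_{g_v,n_v},$$
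and let $W_G$ be the preimage of $W$ under the finite gluing morphism $\Mbar_G\to\Mbar_{g,n}$. We prove by descending induction on $e(G)$ that
\begin{equation}\label{eq-graph}
\csn\widehat W_G\le r_G:=g-1+k-e(G)\qquad\text{if }W_G\ne\emptyset.
\end{equation}
The graph without edges gives the theorem.

Suppose that $W_G\neq\emptyset$. Since $W$ is an open union of strata, $M_G\subseteq W_G$. Hence $G$ has at most $k$ vertices of genus $0$. From $\sum_v(g_v-1)=g-1-e(G)$, we obtain
$$\sum_{g_v\ge2}(g_v-1)\le r_G.$$

We first treat $M_G$. For each vertex with $g_v\ge2$, choose a finite cover $B_v\to M_{g_v}$ with a Cartier filtration of length $g_v-2$ whose layers are affine. Let $M'\to M_G$ be the finite cover obtained by base change, and pull these filtrations back to $M'$. For each such vertex with $n_v\ge1$, consider also the Cartier filtration of length one given by the locus where the first marked point is a Weierstrass point.

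The spaces $M_{0,m}$ and $M_{1,m}$ are affine, and the morphisms $M_{h,m}\to M_{h,1}$ are affine for $m\ge1$. For $h\ge2$, the Weierstrass divisor in $M_{h,1}$ is finite over $M_h$ and relatively ample, so both it and its complement are affine over $M_h$. Consequently, every intersection of layers in $M'$ is affine over a product of layers of the $B_v$, and is therefore affine. The same holds in $\widehat{M'}$. Corollary \ref{cor-filtrations} and Theorem A give
$$\csn\widehat M_G=\csn\widehat{M'}\le\sum_{g_v\ge2}(g_v-1)\le r_G.$$

The boundary $\Delta=W_G\setminus M_G$ is a Cartier closed subset, because $\Mbar_G$ is $\mathbb{Q}$-factorial. If it is empty, we are done. Otherwise it is the image of a finite morphism $\coprod W_{G'}\to W_G$, where the $W_{G'}$ are nonempty and $e(G')=e(G)+1$. By induction and Theorem A, we have $r_G\ge1$ and $\csn\widehat\Delta\le r_G-1$. Now \eqref{eq-graph} follows from Theorem B(2).
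\end{proof}

\appendix
\section{}

The following examples, all over $\mathbb{C}$, show that several natural strengthenings of Theorems A and B are false.

\subsection*{Failure of descent for the last equation}

\begin{example}\label{ex-ara}
Let $A$ be the homogeneous coordinate ring of a nodal plane cubic $C$. Choose a smooth point $p\in C$ such that $\oh_C(1)\otimes\oh_C(-3p)$ has infinite order in $\operatorname{Pic}^0C=\mathbb{C}^*$, and let $I$ be the ideal of the ruling over $p$. The normalization of $A$ is $B=\bigoplus_mH^0(\mathbb{P}^1,\oh(3m))$. The ideal $IB$ is generated up to radical by the element $x\in B_1$ with divisor $3p$.

Suppose that $f\in A$ generates $I$ up to radical near the vertex. In the local ring of $B$ at the vertex, $f^3$ is then a unit times $x^m$ for some $m\ge1$. Taking initial forms gives $x^m\in A$, so $\oh_C(m)\cong\oh_C(3mp)$, a contradiction. Thus the number of defining equations does not descend. By Hellus's criterion, the localization of $A$ at the vertex also shows that Corollary \ref{cor-coregular} is sharp for $h=1$.
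\end{example}

\subsection*{Failure of Theorem A for proper schemes}

\begin{example}
Let $X$ be obtained from $\mathbb{P}^3$ by identifying a line with a disjoint smooth conic. This is a proper integral scheme with normalization $\mathbb{P}^3$ \cite[Th\'eor\`eme 5.4]{Fer}. If a line bundle on $X$ pulls back to $\oh(d)$, comparing degrees on the two curves gives $d=2d$. Hence the only Cartier closed subsets of $X$ are $X$ and $\emptyset$. So $X$ has no Cartier filtration with affine layers, although $\csn\mathbb{P}^3=3$.
\end{example}

\subsection*{Failure of Theorem B(2) under weaker hypotheses}

\begin{example}
Let $X=\mathbb{A}^3\setminus0$, and let $D$ be a punctured coordinate axis. Then $D$ is affine and $\csn(X\setminus D)=1$, but $\cd X=2$. So $D$ cannot be an arbitrary closed subset.
\end{example}

\begin{example}
Let $X=\mathbb{A}^{r+2}\setminus0$, and let $D$ be a punctured coordinate hyperplane. Then $X\setminus D$ is affine and $\csn D=r$, but $\cd X=r+1$. So the hypothesis $\csn D\le r-1$ cannot be relaxed to $\csn D\le r$.
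\end{example}

\end{document}
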